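\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Coding}[theorem]{Coding Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Up}{\mathbf{Up}}
\newcommand{\m}{\mathbf}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CIRL}{\mathsf{CIRL}}
\newcommand{\FLew}{\mathsf{FL_{ew}}}
\newcommand{\DHA}{\mathsf{DH}}
\newcommand{\Hp}{\mathsf{H}^+}
\newcommand{\RDP}{\mathsf{RDP}}
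\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dpc}{{\sim}}
\newcommand{\cont}{2^{\aleph_0}}

\begin{document}

\title{Almost minimal varieties of logic and Blok's dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the varieties of commutative integral residuated lattices, $\FLew$-algebras, double Heyting algebras, dually pseudocomplemented Heyting algebras and regular double p-algebras. We prove that each is the join of the covers of one very small subvariety, generated by the two-element chain in the first two cases and by the three-element chain in the others. Our constructions yield Blok's dichotomy for all five varieties: with at most three exceptions, every subvariety has the same complete members as continuum many others. They also show that tabularity and local tabularity are undecidable for extensions of $\mathbf{FL_{ew}}$ and of bi-intuitionistic logic, and that it is undecidable whether a formula axiomatises classical logic over $\mathbf{FL_{ew}}$.
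\end{abstract}

\maketitle

\section{Introduction}

Splittings matter in logic largely because of what they reveal about the rest of a lattice of logics. The outstanding example is due to Blok~\cite{Blok}. The \emph{degree of incompleteness} of a normal modal logic is the number of logics having the same Kripke frames. Blok proved that a consistent logic has degree $1$ if it is a join of splitting logics, and degree $\cont$ otherwise. The dichotomy survives when frames are replaced by complete algebras (see Litak~\cite{Lit}), and it is closely related to Chagrov's undecidability theorems for properties of logics (see Chagrov and Zakharyaschev~\cite{CZ}).

Splitting algebras have been determined for several other basic logics. Kowalski and Ono~\cite{KO1} showed that the two-element chain $\m2$ is the only one in the variety $\FLew$, the semantics of intuitionistic logic without contraction. Wolter~\cite{Wol} showed that $\m2$ and the three-element chain $\m3$ are the only ones in the variety $\DHA$ of double Heyting algebras, the semantics of bi-intuitionistic logic. Davey, Kowalski and Taylor~\cite{DKT} obtained the same list for the varieties $\Hp$ of dually pseudocomplemented Heyting algebras and $\RDP$ of regular double p-algebras, and showed that the variety $\CIRL$ of commutative integral residuated lattices has none.

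Much less is known about the remainder of Blok's picture for these five varieties. Katoh, Kowalski and Ueda~\cite{KKU} found continuum many covers of Boolean algebras in $\FLew$. Bezhanishvili, Gabelaia and Jibladze~\cite{BGJ} found continuum many subvarieties of $\DHA$ not generated by their complete members. Degrees of the finite model property, for which the dichotomy fails over intuitionistic logic~\cite{BBM}, were studied for bi-intuitionistic logics by Chernev~\cite{Cher}. Closest to our results are those of Chen~\cite{Chen}, who proved the dichotomy for Kripke frames over the tense logics $\mathbf K_t$, $\mathbf{K4}_t$ and $\mathbf{S4}_t$, and of Chen and Takahashi~\cite{CT}, who proved many properties undecidable over $\mathbf{K4}_t$. These theorems do not settle the bi-intuitionistic case, which corresponds to the smaller lattice of extensions of $\mathbf{Grz}_t$.

We will show that the scarcity of splittings, the dichotomy and undecidability have a common cause. Let $\CR$ be one of the five varieties. Let $\CR_0$ be $\Var(\m2)$ for $\CIRL$ and $\FLew$, and $\Var(\m3)$ for the other three. Then \emph{every identity that fails in $\CR$ already fails in a cover of $\CR_0$}. The cover can be generated by a finite algebra, or it can be made to encode any finite list of permutations of $\mathbb N$.

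In Section~\ref{sec:codes} we describe the algebras we need, called \emph{codes}, and prove the Coding Lemma~\ref{coding}, which contains the part of the argument common to all five varieties. In Section~\ref{sec:rl} we construct codes in $\CIRL$ and $\FLew$, by adjoining roots and then forming a twisted product. In Section~\ref{sec:dh} we construct them in $\DHA$, $\Hp$ and $\RDP$, working with ordered sets.

The main results are collected in Section~\ref{sec:main}. By Theorem~\ref{join}, the varieties $\CIRL$ and $\FLew$ are generated by their finite simple members whose only proper non-trivial subalgebra is $\m2$. This should be compared with the theorems of Kowalski and Ono~\cite{KO2}, that $\FLew$ is generated by its finite simple members, and of Hor\v c\'\i k~\cite{Hor}, that the variety of representable members of $\CIRL$ is generated by its finite one-generated members. Likewise, bi-intuitionistic logic is the intersection of continuum many pretabular logics, each having just three proper extensions; intuitionistic logic, by contrast, has only three pretabular extensions~\cite{CZ}. Every proper subvariety of $\CR$ containing $\CR_0$ has continuum many covers with the same complete members as itself (Theorem~\ref{covers}). Blok's dichotomy holds in $\CR$ for every semantics lying between finite and complete algebras (Theorem~\ref{blok}). Finally, for $\CR\ne\CIRL$, the axiomatisations of a finitely based subvariety can be recognised by an algorithm exactly when its degree is $1$, and a number of familiar properties are undecidable in all five cases (Theorem~\ref{undec}). One of them is local finiteness, which Martins and Moraschini~\cite{MM} showed to be decidable for prelinear double Heyting algebras.

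\section{Almost minimal varieties of logic: the Coding Lemma}\label{sec:codes}

We refer to~\cite{GJKO} and~\cite{DKT} for the five varieties. Recall that an $\FLew$-algebra is a member of $\CIRL$ with a constant $0$ for its least element, and that an $\Hp$-algebra is a Heyting algebra with a dual pseudocomplement $\dpc$. As in~\cite[Section~6]{DKT}, we identify $\RDP$ with the term-equivalent subvariety of $\DHA$ defined by $x\wedge\dpc x\le y\vee\neg y$.

Throughout, $\CR$ is one of these varieties. In the \emph{residuated case}, where $\CR$ is $\CIRL$ or $\FLew$, put $m=2$ and $\delta x=x^2$. In the \emph{Heyting case}, where $\CR$ is $\DHA$, $\Hp$ or $\RDP$, put $m=3$ and $\delta x=\neg\dpc x$. An algebra is \emph{large} if it has more than $m$ elements; all other members of $\CR$ lie in $\CR_0$. An algebra is \emph{complete} if its lattice reduct is. Any finite set of identities is effectively equivalent to one of the form $\varphi\approx1$, and we write $\Mod(\varphi)$ for the subvariety of $\CR$ that it defines. We use the following facts, found in~\cite{GJKO} for the residuated case and in~\cite[Sections~6 and~7.1]{DKT} for the Heyting case.

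\begin{enumerate}
\item[(F1)] $\CR$ is finitely based, congruence distributive, and generated by its finite members.
\item[(F2)] The term $\delta$ is order preserving, $\delta x\le x$, and $\delta1=1$. Congruences correspond to lattice filters closed under $\delta$. Hence, in a subdirectly irreducible algebra, if $\delta^ja\vee\delta^jb=1$ for all $j$, then $a=1$ or $b=1$.
\item[(F3)] Every non-trivial subvariety of $\FLew$ contains $\m2$. In the Heyting case, the only subvarieties omitting $\m3$ are the trivial variety and $\Var(\m2)$.
\end{enumerate}

By (F1) and J\'onsson's Lemma~\cite{Jon}, the subdirectly irreducible members of $\Var(\m A)$ lie in $\mathbb{HSP_U}(\m A)$, those of $\CV\vee\CW$ lie in $\CV\cup\CW$, and the lattice of subvarieties of $\CR$ is distributive.

\begin{definition}
A subvariety of $\CR$ is \emph{almost minimal} if it properly contains $\CR_0$ and all of its proper subvarieties are contained in $\CR_0$. For $n\ge1$, an algebra in $\CR$ is \emph{$n$-simple} if $\delta^nx\le y$ for all $x\ne1$ and all $y$.
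\end{definition}

For $\FLew$ this is the usual meaning of `almost minimal'; in the Heyting case (F3) makes it natural to go one step higher. By (F2), non-trivial $n$-simple algebras are simple.

\subsection{Joins of varieties}

\begin{lemma}\label{basis}
Let $n\ge1$ and let $\Theta$ be a universal sentence true in the trivial algebra. There is a variety $\CW\subseteq\CR$ whose subdirectly irreducible members are exactly the non-trivial $n$-simple models of $\Theta$. From $n$, $\Theta$ and a term $\varphi$, one can compute a term $\chi$ with $\Mod(\chi)=\Mod(\varphi)\vee\CW$.
\end{lemma}

\begin{proof}
In the residuated case, $a\vee b=1$ implies $a^j\vee b^j=1$ for all $j$, so by (F2) the top of a subdirectly irreducible algebra is join-irreducible. In the Heyting case, $\delta$ fixes complemented elements, so a subdirectly irreducible algebra has none except $0$ and $1$. In both cases it follows that a subdirectly irreducible algebra is $n$-simple if and only if it satisfies $\delta^nx\vee(\delta^nx\to y)\approx1$.

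Since $\Theta$ holds in the trivial algebra, it can be written as a conjunction of universally quantified clauses
\[
s=1\ \Longrightarrow\ (t_1=1\text{ or }\dots\text{ or }t_l=1),\qquad l\ge1.
\]
In a non-trivial $n$-simple algebra, $\delta^nx$ is $1$ for $x=1$ and is the least element otherwise. So there the clause is equivalent to $\delta^ns\le\delta^nt_1\vee\dots\vee\delta^nt_l$. Combine all these identities into one identity $\psi\approx1$, and put $\CW=\Mod(\psi)$.

Assume that $\varphi$, $\psi$ and $x$ have no variables in common. In the residuated case take $\chi=\varphi\vee\psi$. In the Heyting case take
\[
\chi=(\varphi\vee\delta^n\psi)\wedge\bigl(\varphi\vee(\delta^nx\to\delta^{n+1}x)\bigr).
\]
Then $\chi\approx1$ holds in $\Mod(\varphi)$ and in $\CW$. Conversely, consider a subdirectly irreducible member of $\Mod(\chi)$ in which $\varphi$ takes a value $a\neq1$, and let $b$ be any value of $\psi$. We must show that $b=1$. In the residuated case this follows from $a\vee b=1$. In the Heyting case, $\dpc a\le\delta^nb$ and $\dpc a\wedge\delta^{n+j}b\le\delta^{n+j+1}b$ for all $j$. Hence $\dpc a\le\delta^jb$, that is, $a\vee\delta^jb=1$, for all $j$. Each of $x\vee\delta y=1$ and $\delta x\vee y=1$ is equivalent to $\dpc x\wedge\dpc y=0$. Thus $a\vee\delta^{2j}b=1$ gives $\delta^ja\vee\delta^jb=1$, and $b=1$ by (F2).
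\end{proof}

Call a term $f(y,z)$ \emph{monotone} if it is order preserving in $y$ throughout $\CR$.

\begin{lemma}\label{fixed}
Let $\tau(y,z)$ be monotone. Assume that every large subdirectly irreducible member of a variety $\CW\subseteq\CR$ has an element $z$ such that $y\mapsto\tau(y,z)$ has no fixed point. If $\CR_0\subseteq\CV\subseteq\CR$, then $\CV\vee\CW$ and $\CV$ have the same complete members.
\end{lemma}

\begin{proof}
Let $\m A\in\CV\vee\CW$ be complete. By the Knaster--Tarski theorem, $\m A$ satisfies $\forall z\,\exists y\colon\tau(y,z)=y$, and hence so do its homomorphic images. A subdirectly irreducible image of $\m A$ lies in $\CV$ or in $\CW$. In the latter case it cannot be large, so it lies in $\CR_0\subseteq\CV$. Therefore $\m A\in\CV$.
\end{proof}

\subsection{Codes}

Let $\Omega$ be $\mathbb N=\{0,1,\dots\}$ or a non-empty finite initial segment of $\mathbb N$, and let $\FC(\Omega)$ be the lattice of its finite and cofinite subsets. A \emph{system} on $\Omega$ is a tuple $\pi=(\pi_1,\dots,\pi_k)$ of injective maps $\Omega\to\Omega$ with cofinite images. Note that $\FC(\Omega)$ is closed under images and preimages under each $\pi_i$. We write $\Sg(c)$ for the subalgebra generated by $c$.

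\begin{definition}
Let $\varepsilon$ be a term and $\pi$ a system on $\Omega$. A \emph{code} for $(\varepsilon,\pi)$ consists of an algebra $\m B\in\CR$, an element $c\in B$, a number $n$, a finite set $T$ of $(m+1)$-ary terms, a unary term $e$ and monotone terms $f_1,\dots,f_k$, such that:
\begin{enumerate}
\item[(C1)] $\m B$ is $n$-simple, and is finite if $\Omega$ is;
\item[(C2)] if $b_0,\dots,b_m\in B$ are distinct, then $c=t(b_0,\dots,b_m)$ for some $t\in T$;
\item[(C3)] $\varepsilon\approx1$ fails in $\Sg(c)$;
\item[(C4)] there are maps $\iota\colon\FC(\Omega)\to B$ and $\rho\colon B\to\FC(\Omega)$ such that $\iota$ preserves binary joins, $\rho\circ\iota$ is the identity, $e(c)=\iota(\{0\})$, and
\[
f_i(y,c)=\iota(\pi_i(\rho(y)))\quad\text{for all $y\in B$ and $1\le i\le k$.}
\]
\end{enumerate}
We call $\Sg(c)$ the \emph{core} of the code, and $(n,T,e,f_1,\dots,f_k)$ its \emph{type}.
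\end{definition}

\begin{lemma}\label{core}
A large core $\m C$ is simple, has no large proper subalgebra, and generates an almost minimal variety. Non-isomorphic large cores generate distinct varieties.
\end{lemma}

\begin{proof}
The first two claims follow from (C1) and (C2). Subalgebras of ultrapowers of $\m C$ are $n$-simple, so each subdirectly irreducible $\m D\in\Var(\m C)$ embeds into an ultrapower of $\m C$. As $T$ is finite, (C2) holds in the ultrapower. So if $\m D$ is large, its image contains $c$, and $\m C$ embeds into $\m D$. It follows that every proper subvariety of $\Var(\m C)$ is contained in $\CR_0$. It also follows that a large core belonging to $\Var(\m C)$ is isomorphic to $\m C$.

Since $\m C$ is large and simple, $\m C\notin\CR_0$. In the residuated case the bounds of $\m C$ form a copy of $\m2$, and in the Heyting case $\m3\in\Var(\m C)$ by (F3).
\end{proof}

Fix a finitely presented group $\Gamma$ with unsolvable word problem, given by the Novikov--Boone theorem~\cite[Chapter~12]{Rot}. Fix also a finite presentation of $\Gamma$ as a semigroup, with generators $g_3,\dots,g_k$; the indices $1$ and $2$ are reserved. A \emph{word} is a non-empty word in these generators. The use of finite and cofinite sets to force incompleteness, as in the next proof, goes back to Thomason~\cite{Tho}.

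\begin{Coding}\label{coding}
Let $\varepsilon$ be a term such that $(\varepsilon,\pi)$ has a code for every system $\pi$. Then $\varepsilon\approx1$ fails in a finite large core. Moreover, there are a set $\mathfrak U$ of $\cont$ almost minimal varieties, each refuting $\varepsilon\approx1$, and varieties $\CW_{v,w}$ indexed by pairs of words, such that:
\begin{enumerate}
\item if $v=w$ in $\Gamma$, then $\CW_{v,w}\subseteq\CR_0$;
\item if $v\ne w$ in $\Gamma$, then $\CW_{v,w}$ contains every variety in $\mathfrak U$;
\item if $\CR_0\subseteq\CV\subseteq\CR$, then $\CV\vee\CW_{v,w}$ and $\CV$ have the same complete members;
\item from $v$, $w$ and $\varphi$ one can compute $\chi$ with $\Mod(\chi)=\Mod(\varphi)\vee\CW_{v,w}$.
\end{enumerate}
\end{Coding}

\begin{proof}
For the first claim, take a code for a cyclic permutation of $\{0,1,2,3\}$. Its core is finite and contains the four distinct elements $\iota(\{j\})$.

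Now identify the underlying set of $\Gamma$ with $\mathbb N$. Let $\pi_1(j)=j+2$, the sum being taken in $\mathbb N$. Let $\pi_2$ be an arbitrary permutation, and for $i\ge3$ let $\pi_i$ be left multiplication by $g_i$. Choose a code for each $\pi_2$. There are countably many types, and $\cont$ has uncountable cofinality, so the codes for $\cont$ choices of $\pi_2$ have a common type $(n,T,e,f_1,\dots,f_k)$. Keep only these codes.

For a word $u=g_{i_1}\cdots g_{i_l}$, put $f_u(y,z)=f_{i_1}(\cdots f_{i_l}(y,z)\cdots,z)$. By (C4),
\begin{equation}\label{eq:action}
f_u(y,c)=\iota(u\cdot\rho(y)).
\end{equation}
For each $j$ choose a word $u_j$ taking the point $0$ to $j$. Then $\iota(\{j\})=f_{u_j}(e(c),c)$, so every core is infinite. Furthermore, $\pi_2(j)=l$ if and only if
\[
f_2(f_{u_j}(e(c),c),c)=f_{u_l}(e(c),c).
\]
Thus $\pi_2$ is determined by the core together with $c$. Cores are countable, so each isomorphism class arises from only countably many $\pi_2$. By Lemma~\ref{core} and (C3), the cores generate $\cont$ almost minimal varieties refuting $\varepsilon\approx1$. These form $\mathfrak U$.

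Given words $v$ and $w$, call an element $z$ of an algebra \emph{good} if
\begin{enumerate}
\item[(a)] $f_1(y,z)\vee e(z)\ne y$ for all $y$;
\item[(b)] $f_u(y,z)=f_{u'}(y,z)$ for all $y$ and each defining relation $u=u'$ of $\Gamma$;
\item[(c)] $f_v(e(z),z)\ne f_w(e(z),z)$.
\end{enumerate}
Let $\Theta$ say that whenever $x_0,\dots,x_m$ are distinct, $t(x_0,\dots,x_m)$ is good for some $t\in T$. This is equivalent to a universal sentence, and holds in the trivial algebra. Let $\CW_{v,w}$ be the variety given by Lemma~\ref{basis}; then (4) holds. Every large subdirectly irreducible member of $\CW_{v,w}$ has a good element, so (3) follows from (a) and Lemma~\ref{fixed}. If $v=w$ in $\Gamma$, then (b) contradicts (c), which proves (1).

Assume that $v\ne w$ in $\Gamma$. We claim that $c$ is good in each core; by (C2) this will prove (2). Conditions (b) and (c) follow from \eqref{eq:action}, since $\Gamma$ acts freely on itself. If $y=f_1(y,c)\vee e(c)$, then $X=\rho(y)$ satisfies $X=\pi_1(X)\cup\{0\}$. So $X$ is the set of even numbers, which is neither finite nor cofinite. Hence (a) holds.
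\end{proof}

It remains to construct codes. The difficulty is that (C2) leaves almost no room for subalgebras, whereas (C3) requires an arbitrary counterexample to be reproduced from a single generator.

\section{Residuated lattices}\label{sec:rl}

We work with $\FLew$-algebras. None of the terms we construct involves the constant $0$, so the results will apply to $\CIRL$ by taking reducts. The two constructions below develop the expansions and truncated products of~\cite{KO1} and~\cite[Section~5]{DKT}, from which we also borrow the use of a chain of prime length.

\subsection{Adjoining roots}

\begin{lemma}\label{root}
Let $\m A\in\FLew$, $a\in A$ and $J\ge2$. There are an extension $\m A'\in\FLew$ of $\m A$, finite if $\m A$ is, and $q\in A'$ such that $q^J=a$ and
\[
q^ib\le b'\ \Longrightarrow\ b\le b'\qquad\text{for all $b,b'\in A$ and $0\le i<J$.}
\]
\end{lemma}

\begin{proof}
Write the elements of the lattice $A^J$ as formal joins $f=\bigvee_{i<J}f_it^i$. Multiply them as polynomials over $\langle A;\vee,\cdot\rangle$, replacing $t^J$ by $a$. This is commutative, has unit $t^0$, and distributes over joins. It is associative, since both bracketings of $t^it^jt^l$ give $a^st^r$, where $i+j+l=sJ+r$ and $0\le r<J$. For fixed $f$ we have $(fg)_i=\bigvee_j\mu_{ij}g_j$ for suitable $\mu_{ij}\in A$. Hence residuals exist, with $(f\to h)_j=\bigwedge_i(\mu_{ij}\to h_i)$.

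The top element $\top=\bigvee_{i<J}t^i$ is idempotent and above the unit. The set
\[
A'=\{f\mid\top f\le f\}=\{f\mid\top f=f\}
\]
contains the least element and is closed under $\wedge$, $\vee$, $\cdot$ and $\to$. So it forms an $\FLew$-algebra with unit $\top$. For $b\in A$ and $f\in A'$, the product $(b\top)f$ is obtained by multiplying each coefficient of $f$ by $b$. It follows that $b\mapsto b\top$ is an embedding of $\m A$ into $\m A'$. Put $q=t\top$; then $q^J=a\top$. If $q^i(b\top)\le b'\top$ with $i<J$, then $bt^i\le b'\top$, whence $b\le b'$.
\end{proof}

\subsection{Twisted products}

In a truncated product the two coordinates are essentially independent. We will make the second coordinate bound the first, so that residuals of powers of the coatom produce prescribed elements.

\begin{lemma}\label{twist}
Let $\m A\in\FLew$, and let $h_1\ge\dots\ge h_l$ be elements of $A$ with $h_1\ne0$ and $h_1^\nu=0$ for some $\nu\ge2$. Write $a\Rightarrow b$ for $(a\to b)\wedge h_1$. There are an algebra $\m B\in\FLew$, finite if $\m A$ is, an element $c\in B$, and a map $\pr\colon B\to A$ such that:
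\begin{enumerate}
\item $\m B$ is $n$-simple for some $n$, and \textup{(C2)} holds for some finite $T$;
\item $\pr$ preserves $0$ and $1$, and for $\star\in\{\wedge,\vee,\cdot,\to\}$ we have
\[
h_l\cdot(\pr x\star\pr y)\le\pr(x\star y)\le\pr x\star\pr y;
\]
\item there is a lattice isomorphism $a\mapsto a^\sharp$ from $\down h_1$ onto an interval of $\m B$, with $\pr(a^\sharp)=a$ and
\[
(ab)^\sharp=a^\sharp b^\sharp\vee0^\sharp,\qquad(a\Rightarrow b)^\sharp=(a^\sharp\to b^\sharp)\wedge h_1^\sharp;
\]
\item $0^\sharp,h_1^\sharp,\dots,h_l^\sharp\in\Sg(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(0)=1$ and, for $i\ge1$,
\[
g(i)=h_l\vee\bigvee\{h_{s_1}\cdots h_{s_j}\mid j\ge1,\ \nu^{s_1}+\dots+\nu^{s_j}\ge i\}.
\]
Products of at least $\nu$ factors vanish, so the join is finite. The map $g$ is order reversing, and $g(i)g(j)\le g(i+j)$. A sum of fewer than $\nu$ powers of $\nu$ can reach $\nu^s$ only if one of the exponents is at least $s$. Hence $g(\nu^s)=h_s$ for $1\le s\le l$. Also $g(1)=\dots=g(\nu)=h_1$.

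Choose a prime $p>\nu+\nu^l$. Let $\m C_{p+1}$ be the \L ukasiewicz chain on $\{0,\dots,p\}$: its order is the reverse of the usual one, the product of $i$ and $j$ is $\min(i+j,p)$, and $i\to j=\max(j-i,0)$. Inequalities between integers will always refer to the usual order. The set
\[
B=\{(1,0)\}\cup\{(a,i)\mid1\le i\le p,\ a\le g(i)\}
\]
contains the bounds of $\m A\times\m C_{p+1}$ and is closed under joins and products. Below any element $x$ of the product there is a largest element $\kappa(x)$ of $B$. Namely, $\kappa(1,0)=(1,0)$, and otherwise
\[
\kappa(a,i)=(a\wedge g(i'),i'),\quad\text{where }i'=\max(i,1).
\]
Therefore $B$ carries an $\FLew$-algebra, with meet $\kappa(x\wedge y)$ and residual $\kappa(x\to y)$. Let $\pr$ be the first projection, let $c=(h_1,1)$, and let $a^\sharp=(a,2)$. Then (2) holds because $g(i)\ge h_l$ for all $i$, and (3) follows from the formula for $\kappa$ because $g(1)=g(2)=h_1$.

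Every element other than $1$ is below $c$, and $c^j=(0,j)$ for $\nu\le j\le p$. In particular, $c^p$ is the least element, so $\m B$ is $n$-simple once $2^n\ge p$. Among any three distinct elements there is one, say $x=(a,i)$, different from both bounds. If $i=p$, then $a\ne0$, so $x\to x^p=\kappa(a\to0,0)$ has second coordinate $1$. If $1<i<p$ and $j=\lfloor p/i\rfloor$, then $x^j\to x^p$ has second coordinate $p-ij$. As $p$ is prime, $0<p-ij<i$, and we may repeat the step. So in all cases a term depending only on $i$ takes $x$ to an element $z$ with second coordinate $1$. Now
\[
z^\nu\to z^{\nu+1}=(0,\nu)\to(0,\nu+1)=\kappa(1,1)=c.
\]
This proves (1).

For (4), note that $c^\nu\to c^{\nu+\nu^s}=\kappa(1,\nu^s)=(h_s,\nu^s)$. Since $h_1\ne0$, we have
\[
c\cdot\bigl((h_1,\nu)\to c^\nu\bigr)=(h_1,1)\cdot(h_1\Rightarrow0,1)=0^\sharp.
\]
Finally, $h_s^\sharp=(h_s,\nu^s)\vee0^\sharp$.
\end{proof}

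\subsection{Codes in $\CIRL$ and $\FLew$}

By Lemma~\ref{twist}(2), computations in a twisted product are accurate only up to a factor $h_l$. We will therefore prescribe high roots of a counterexample, which keeps $h_l$ close to $1$, and recover the counterexample approximately by taking powers.

\begin{proposition}\label{rl-code}
In the residuated case, if $\varepsilon\approx1$ fails in $\CR$, then $(\varepsilon,\pi)$ has a code for every system $\pi$.
\end{proposition}

\begin{proof}
\emph{The counterexample.} By (F1) there are a finite $\FLew$-algebra and elements $\bar a=(a_1,\dots,a_r)$ of it with $\varepsilon(\bar a)\ne1$. Let $K$ be the number of occurrences of variables, constants and operation symbols in $\varepsilon$, and let $J=K+1$. Using Lemma~\ref{root}, adjoin in turn $q_0,q_1,\dots,q_r$ with $q_0^{J^2}=0$ and $q_s^J=a_s$ for $s\ge1$. Call the resulting finite algebra $\m E$, and put
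\[
w_s=q_0q_1\cdots q_s\quad(0\le s\le r),\qquad\eta=q_0^Jq_1\cdots q_r.
\]
Then
\begin{equation}\label{eq:robust}
\eta^K\not\le\varepsilon(\bar a).
\end{equation}
Otherwise Lemma~\ref{root} would let us remove the factors $q_r^K,\dots,q_1^K,q_0^{JK}$ one after another, leaving $1\le\varepsilon(\bar a)$.

\emph{The system.} Let $\pi_0$ be the identity on $\Omega$. Let $M$ be the commutative monoid with distinct elements $1$, $o$, $*$, $\lambda_0,\dots,\lambda_k$, and $u_j,v_j$ for $j\in\Omega$, in which $1$ is the unit,
\[
\lambda_iu_j=v_{\pi_i(j)},\qquad\lambda_i\lambda_i=*,
\]
and all other products of two non-units are $o$. It is associative, as every product of three non-units is $o$. The non-empty ideals of $M$ form an $\FLew$-algebra under intersection, union, complex product and $I\to I'=\{x\mid xI\subseteq I'\}$, with least element $0=\{o\}$. The ideals $I$ for which $\{j\mid u_j\in I\}$ and $\{j\mid v_j\in I\}$ lie in $\FC(\Omega)$ form a subalgebra $\m D$, because $\FC(\Omega)$ is closed under images and preimages under the $\pi_i$. Consider the following elements of $D$, where $X\in\FC(\Omega)$:
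\begin{align*}
[X]&=\{o,*\}\cup\{v_j\mid j\in X\},&N&=M\setminus\{1\},\\
Z_i&=[\Omega]\cup\{\lambda_0,\dots,\lambda_i\},&L_i&=[\Omega]\cup\{\lambda_i\}.
\end{align*}
We have $N^3=0$ and $L_0=Z_0$. For $1\le i\le k$ and $I\in D$ with $I\subseteq[\Omega]$,
\begin{equation}\label{eq:machine}
L_i=Z_i\wedge(Z_{i-1}\to0),\qquad L_i\cdot(L_0\to I)=\bigl[\pi_i(\{j\mid v_j\in I\})\bigr].
\end{equation}
For the second equation, observe that $L_0\to I$ omits $1$, contains $\lambda_i$, and contains $u_j$ exactly when $v_j\in I$.

\emph{The code.} Apply Lemma~\ref{twist} to $\m A=\m E\times\m D$ and the chain
\begin{multline*}
(q_0,N)\ge(q_0,Z_k)\ge\dots\ge(q_0,Z_0)\ge(q_0,[\Omega])\ge(q_0,[\{0\}])\\
\ge(w_0,0)\ge(w_1,0)\ge\dots\ge(w_r,0),
\end{multline*}
whose first member $h_1$ is non-zero and nilpotent. We obtain $\m B$ and $c$ satisfying (C1) and (C2). Call $a\le h_1$ \emph{named} if $a^\sharp\in\Sg(c)$. The members of the chain are named, and named elements are closed under $\wedge$, $\vee$, $\cdot$ and $\Rightarrow$. Since $w_0=q_0$, the first equation in \eqref{eq:machine} shows that each $(q_0,L_i)$ is named.

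Put $\iota(X)=(q_0,[X])^\sharp$. For $y\in B$ there is a unique $I\subseteq[\Omega]$ in $D$ with
\[
\bigl(y\wedge(q_0,[\Omega])^\sharp\bigr)\vee(q_0,0)^\sharp=(q_0,I)^\sharp;
\]
put $\rho(y)=\{j\mid v_j\in I\}$. By \eqref{eq:machine},
\[
\iota(\pi_i(\rho(y)))=\Bigl((q_0,0)\vee(q_0,L_i)\cdot\bigl((q_0,L_0)\Rightarrow(q_0,I)\bigr)\Bigr)^\sharp.
\]
By Lemma~\ref{twist}(3), the right-hand side is a polynomial in $y$ with constants from $\Sg(c)$, and $y$ does not occur in the antecedent of any residual. So it equals $f_i(y,c)$ for a monotone term $f_i$. As $\iota(\{0\})\in\Sg(c)$, condition (C4) holds.

It remains to verify (C3). For $a,b\in E$, write $a\equiv_jb$ if $\eta^ja\le b$ and $\eta^jb\le a$. If $a\equiv_ib$ and $b\equiv_jd$, then $a\equiv_{i+j}d$. If $a\equiv_ia'$ and $b\equiv_jb'$, then $a\star b\equiv_{i+j}a'\star b'$ for each binary operation $\star$. For the residual, this follows from
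\[
\eta^{i+j}(a\to b)a'\le\eta^j(a\to b)a\le\eta^jb\le b',
\]
and the other cases are immediate. Let $\alpha\colon B\to E$ be $\pr$ followed by the projection to $E$. Since $\eta\le w_r$, Lemma~\ref{twist}(2) gives $\alpha(x\star y)\equiv_1\alpha(x)\star\alpha(y)$.

For $1\le s\le r$, the element $d_s=(w_{s-1}\to w_s)\wedge q_0$ is the first coordinate of the named element $(w_{s-1},0)\Rightarrow(w_s,0)$. So $d_s^J=\alpha(b_s)$ for some $b_s\in\Sg(c)$. From $q_0q_s\le d_s$ we get $\eta a_s\le q_0^Jq_s^J\le d_s^J$. Applying $w_{s-1}d_s\le w_{s-1}q_s$ repeatedly, we get
\[
\eta d_s^J\le w_{s-1}d_s^J\le w_{s-1}q_s^J\le a_s.
\]
Thus $\alpha(b_s)\equiv_1a_s$, and induction on terms yields $\alpha(\varepsilon(\bar b))\equiv_K\varepsilon(\bar a)$. By \eqref{eq:robust}, $\varepsilon(\bar b)\ne1$.
\end{proof}

\section{Double Heyting algebras and their relatives}\label{sec:dh}

The up-sets of an ordered set $\m Y$ form a double Heyting algebra $\Up(\m Y)$, in which
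\[
U\to V=Y\setminus\down(U\setminus V),\qquad\neg U=Y\setminus\down U,\qquad\dpc U=\up(Y\setminus U),
\]
and the dual relative pseudocomplement of $U$ and $V$ is $\up(U\setminus V)$. It belongs to $\RDP$ if $\m Y$ has no three-element chain, and for finite $\m Y$ the converse holds.

In this section we assume of each ordered set that every point lies above a minimal point and below a maximal point, and that no point is both minimal and maximal. Write $\Min$ and $\Max$ for the sets of minimal and maximal points. The \emph{graph} of $\m Y$ is the bipartite graph on $G=\Min\cup\Max$ in which distinct comparable points are adjacent. Let $N(Z)$ be the set of all neighbours of members of $Z\subseteq G$. For an up-set $U$ we have
\begin{equation}\label{eq:traces}
\begin{aligned}
\neg U\cap\Max&=\Max\setminus U,&\neg U\cap\Min&=\Min\setminus N(U\cap\Max),\\
\dpc U\cap\Min&=\Min\setminus U,&\dpc U\cap\Max&=N(\Min\setminus U).
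\end{aligned}
\end{equation}
Given an $\Hp$-subalgebra $\m A$ of $\Up(\m Y)$, call a subset of $G$ \emph{definable} if it has the form $(U\cap\Max)\cup(V\cap\Min)$ with $U,V\in A$. By \eqref{eq:traces}, the definable sets form a Boolean algebra of sets that contains $\Max$ and is closed under $N$.

\subsection{Forked tails}

Davey, Kowalski and Taylor~\cite[Section~7]{DKT} attach a long fence to an ordered set in order to exclude one given subalgebra. Adding a small fork at the base of the fence will give us control of all large subalgebras at once. Infinite graphs of finite diameter were used for a related purpose in modal logic by Koussas, Kowalski, Miyazaki and Stevens~\cite{KKMS}.

\begin{definition}
A \emph{forked tail} in $\m Y$ consists of distinct vertices $s_0,\dots,s_L,a,b,w$ of its graph, where $L$ is a positive multiple of $6$, such that:
\begin{enumerate}
\item[(T1)] $\down s_0=\{s_0,s_1\}$, and $N(s_j)=\{s_{j-1},s_{j+1}\}$ for $0<j<L$;
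\item[(T2)] $\up a=\{a,s_L\}$, $w\in N(s_L)$, and $N(b)=\{w\}$;
\item[(T3)] any two vertices outside $\{s_0,\dots,s_{L-1}\}$ are at distance less than $L$.
\end{enumerate}
\end{definition}

Note that $s_0$, $s_L$ and $b$ are maximal, that $a$ and $w$ are minimal, and that $s_0$, $a$ and $b$ have degree one.

\begin{lemma}\label{tail}
If $\m Y$ has a forked tail, then every $\Hp$-subalgebra $\m A$ of $\Up(\m Y)$ with at least four elements contains $\{s_0\}$.
\end{lemma}

\begin{proof}
Call two vertices \emph{equivalent} if they belong to the same definable sets. Each equivalence class is contained in $\Max$ or in $\Min$. Suppose that there are only two classes. Then every member of $A\setminus\{\varnothing,Y\}$ contains $\Max$ and is disjoint from $\Min$. Take two such members with $U\not\subseteq V$. Then $U\to V\ne Y$, but $a\in U\to V$, since $\up a$ is disjoint from $U\setminus V$. This is a contradiction, so there are more than two classes.

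We claim that some vertex has three pairwise inequivalent neighbours. Suppose not. Let $x$ and $x'$ be equivalent, and let $y\in N(x)$. If $y$ were equivalent to no neighbour of $x'$, then some definable $Z$ would contain $y$ and avoid the at most two classes meeting $N(x')$, and $N(Z)$ would separate $x$ from $x'$. Hence the map $x\mapsto[x]$ onto the quotient graph $Q$ sends the neighbours of each $x$ onto the neighbours of $[x]$.

It follows that $Q$ is connected, has finite diameter, has all degrees at most two, and has a vertex of degree one. So $Q$ is a finite path, with more than two vertices. Its ends are $[a]$ and $[b]$, which lie on opposite sides of the bipartition and are joined by a walk of length three. Thus $Q$ has length three. The walk $[s_0],\dots,[s_L]$ starts at an end of $Q$, and by (T1) it reverses direction only at the ends. Since $3$ divides $L$, the vertex $[s_L]$ is an end. But it is adjacent to the end $[a]$. This contradiction proves the claim.

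Put the three inequivalent neighbours into pairwise disjoint definable sets $Z_1$, $Z_2$, $Z_3$. Then $Z=N(Z_1)\cap N(Z_2)\cap N(Z_3)$ is non-empty and definable. Its members have degree at least three, so none is among $s_0,\dots,s_{L-1}$. If $d$ is the distance from $s_L$ to $Z$, then $s_j$ is at distance $L-j+d$ from $Z$. By (T3), all other vertices are at distance less than $L$ from $Z$. Hence
\[
\{s_0\}=G\setminus\bigcup_{0\le i<L+d}N^i(Z)
\]
is definable. Take $U\in A$ with $U\cap\Max=\{s_0\}$. Then $U\subseteq\down s_0=\{s_0,s_1\}$, and $s_1\notin U$ because $s_1<s_2$. So $U=\{s_0\}$.
\end{proof}

\begin{corollary}\label{uniform}
If $\m Y$ has a forked tail, then $\Up(\m Y)$ and $c=\{s_0\}$ satisfy \textup{(C2)} for some finite set $T$ of $\Hp$-terms.
\end{corollary}

\begin{proof}
Otherwise, choose for each finite $T$ four distinct elements witnessing the failure of (C2). Form an ultrapower of $\Up(\m Y)$ indexed by these sets $T$, using an ultrafilter that contains $\{T\mid t\in T\}$ for every term $t$. It has four distinct elements generating an $\Hp$-subalgebra that omits $c$. By \L o\'s's theorem, it embeds into $\Up(\m Y^*)$, where $\m Y^*$ is the corresponding ultrapower of $\m Y$, with $c$ going to $\{s_0\}$. For fixed $L$, our standing assumptions and (T1)--(T3) are first-order, so they hold in $\m Y^*$. This contradicts Lemma~\ref{tail}.
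\end{proof}

\subsection{Unfolding and labelling}

Assume that we are in the Heyting case and that $\varepsilon\approx1$ fails in $\CR$, and let $\pi$ be a system on $\Omega$. By (F1), there are a finite connected ordered set $\m X$ with $\Up(\m X)\in\CR$, and up-sets $V_1,\dots,V_r$, such that $\varepsilon(V_1,\dots,V_r)\ne X$. As $\m2$ embeds into $\m3$, we may assume that $|X|\ge2$. Let $d$ be the nesting depth of non-lattice operations in $\varepsilon$. We build an ordered set $\m Y$ in four steps. The first is a branching version of the unfoldings in Kracht~\cite{Kra} and~\cite[Section~7.3]{DKT}.

\emph{Step 1.} For $x\in X$, choose a maximal point $x^*>x$ if $x$ is not maximal, and a minimal point $x^*<x$ if it is. Let $W$ consist of the pairs $(\sigma,x)$, where $x\in X$ and $\sigma$ is a sequence of at most $d+1$ elements of $X$. The length of $\sigma$ is the \emph{level} of the pair. For each $\sigma$, order $X_\sigma=\{\sigma\}\times X$ as a copy of $\m X$. For $\sigma$ of length at most $d$, add the relations
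\begin{align*}
(\sigma,y)&<(\sigma x,x^*)&&\text{if $x$ is not maximal and $y\le x$,}\\
(\sigma x,x^*)&<(\sigma,x)&&\text{if $x$ is maximal.}
\end{align*}
The upper end of an added relation is maximal in its copy and is the lower end of no strict relation. For a fixed upper end, the lower ends in each copy form a down-set of that copy. So the result is a finite connected ordered set $\m W$, and $(\sigma,x)$ is maximal or minimal exactly when $x$ is. The levels of comparable points differ by at most one. The projection $\beta\colon W\to X$ is strictly order preserving and is an isomorphism on each copy. Hence $\beta(\up t)=\up\beta(t)$ and $\beta(\down t)=\down\beta(t)$ for all $t\in W$.

\emph{Step 2.} Add disjoint copies of $\Omega$, called \emph{layers}: upper layers $E_0,\dots,E_k$ of maximal points, and lower layers $F_1,F_1',\dots,F_k,F_k'$ of minimal points. Put the point $j$ of $F_i$ below the points $j$ of $E_0$ and of $E_i$. Put the point $j$ of $F_i'$ below the point $j$ of $E_i$ and the point $\pi_i(j)$ of $E_0$. Give each layer its own \emph{hub}: a new minimal point below all points of an upper layer, or a new maximal point above all points of a lower layer.

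\emph{Step 3.} The \emph{terminals} are the hubs, the point $0$ of $E_0$, and the maximal and minimal points of $\m W$ of level $d+1$. Above each minimal terminal add a new maximal point. These new points and the maximal terminals are the \emph{ports}; list them as $p_1,\dots,p_l$.

\emph{Step 4.} Add maximal points $v,b$, minimal points $a,w,h$, and points $z_1,\dots,z_{2l}$, with
\begin{gather*}
a,w,h<v,\qquad w<b,\qquad w<z_1>z_2<z_3>\dots>z_{2l},\\
h<p_j\quad\text{and}\quad z_{2j}<p_j\qquad(1\le j\le l).
\end{gather*}
The graph obtained so far is connected. It has finite diameter, since all but finitely many vertices are adjacent to one of the finitely many hubs. Let $L$ be a multiple of $6$ exceeding the diameter, and add new points $s_0,\dots,s_{L-1}$ forming a fence $s_0>s_1<s_2>\dots<s_L=v$.

Each relation added after Step~1 joins a minimal point to a maximal point. So we obtain an ordered set $\m Y$, without further comparabilities, and it has a forked tail. It has no three-element chain if $\m X$ has none. For $t\in W$ of level at most $d$, the sets $\up t$ and $\down t$ are the same in $\m Y$ as in $\m W$.

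The subsets of $Y$ meeting every layer in a finite or cofinite set are closed under Boolean operations, $\up$ and $\down$. Hence the up-sets among them form a subalgebra $\m B\in\CR$ of $\Up(\m Y)$. Let $c=\{s_0\}$. From now on definability refers to $\Sg(c)$, and a vertex is \emph{named} if its singleton is definable.

\begin{lemma}\label{names}
All terminals and all maximal and minimal points of $\m W$ are named, and all layers are definable.
\end{lemma}

\begin{proof}
Starting from $s_0$ and applying $N$, we name $s_1,\dots,s_L=v$ in turn. If $Z$ is definable, so is the set $G\setminus N(G\setminus Z)$ of vertices all of whose neighbours lie in $Z$. For $Z=\{v\}$ this set is $\{a\}$. Hence $\{w,h\}=N(v)\setminus\{a,s_{L-1}\}$ is definable. For $Z=\{w,h\}$ the set is $\{b\}$. So $b$, $w$ and $h$ are named, and the set $P=N(h)\setminus\{v\}$ of ports is definable. Putting $z_0=w$, we have
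\begin{gather*}
\{z_1\}=N(w)\setminus\{v,b\},\qquad\{z_{j+1}\}=N(z_j)\setminus(P\cup\{z_{j-1}\}),\\
\{p_j\}=N(z_{2j})\cap P.
\end{gather*}
So the ports are named. A minimal terminal is the only neighbour of its port $p_j$ other than $h$ and $z_{2j}$, so it is named as well. Each layer is obtained from the neighbourhood of its hub by removing finitely many named vertices.

For $\m W$ we use downward induction on the level, the points of level $d+1$ being terminals. If $(\sigma,x)$ is maximal or minimal and has level $i\le d$, then it is adjacent to $(\sigma x,x^*)$. Every other neighbour of $(\sigma x,x^*)$ has level greater than $i$, or is one of the vertices named above. There are finitely many of them, so $(\sigma,x)$ is named.
\end{proof}

\begin{lemma}\label{refute}
The identity $\varepsilon\approx1$ fails in $\Sg(c)$.
\end{lemma}

\begin{proof}
If $t\in W$ is maximal, there is $U\in\Sg(c)$ with $U\cap\Max=\{t\}$, and so $Y\setminus\down t=\neg U\in\Sg(c)$. Now let $t=(\sigma,x)$ be non-maximal, of level at most $d$. We claim that
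\[
\down t=\down(\sigma,x^*)\cap\down(\sigma x,x^*).
\]
The first set on the right lies in $X_\sigma$, $X_{\sigma x^*}$ and the copy indexed by $\sigma$ with its last entry, if any, deleted. The second meets $W$ only in $X_\sigma$, $X_{\sigma x}$ and $X_{\sigma xx^*}$, if the last exists. As $x\ne x^*$, the intersection lies in $X_\sigma$, where it equals $\down t$. Hence $Y\setminus\down t\in\Sg(c)$ for every $t\in W$ of level at most $d$.

It follows that $\Sg(c)$ contains the sets
\[
U_s=Y\setminus\down\{t\in W\mid t\text{ has level at most $d$ and }\beta(t)\notin V_s\}.
\]
For $t$ of level at most $d$, we have $t\in U_s$ if and only if $\beta(t)\in V_s$. More generally, if a term $\gamma$ has nesting depth at most $j\le d$ and $t$ has level at most $d-j$, then
\[
t\in\gamma(U_1,\dots,U_r)\ \Longleftrightarrow\ \beta(t)\in\gamma(V_1,\dots,V_r).
\]
This follows by induction on $\gamma$. Indeed, for $j\ge1$ the sets $\up t$ and $\down t$ consist of points of level at most $d-j+1$, and $\beta$ maps them onto $\up\beta(t)$ and $\down\beta(t)$. Taking $\gamma=\varepsilon$ and a suitable $t$ of level $0$, we get $\varepsilon(U_1,\dots,U_r)\ne Y$.
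\end{proof}

\begin{proposition}\label{dh-code}
In the Heyting case, if $\varepsilon\approx1$ fails in $\CR$, then $(\varepsilon,\pi)$ has a code for every system $\pi$.
\end{proposition}

\begin{proof}
Take $\m B$ and $c$ as above. We have $\delta^nU=Y\setminus(\down\up)^n(Y\setminus U)$. If $U\ne Y$, then $Y\setminus U$ contains a minimal point, so $\delta^nU=\varnothing$ when $n$ is at least the diameter of the graph. Also, $Y$ is finite if $\Omega$ is. This gives (C1), while (C2) and (C3) follow from Corollary~\ref{uniform} and Lemma~\ref{refute}.

For $S\in\FC(\Omega)$ let $\iota(S)$ be the copy of $S$ in $E_0$, and define $\rho$ by $\iota(\rho(U))=U\cap E_0$. Every point strictly below a point of $E_i$ is also below a maximal point outside $E_i$. So an up-set whose maximal points all lie in $E_i$ is contained in $E_i$. By Lemma~\ref{names}, the up-sets $E_0,\dots,E_k$ and $\iota(\{0\})$ therefore belong to $\Sg(c)$. For each lower layer $F$, choose $K_F\in\Sg(c)$ with $K_F\cap\Min=\Min\setminus F$, and put $\Diamond_FU=\dpc(K_F\vee\neg U)$. By \eqref{eq:traces},
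\[
\Diamond_FU\cap\Max=N\bigl(F\cap N(U\cap\Max)\bigr).
\]
Consequently,
\[
E_0\wedge\Diamond_{F_i'}\bigl(E_i\wedge\Diamond_{F_i}(E_0\wedge U)\bigr)=\iota(\pi_i(\rho(U))).
\]
Since $\neg$ and $\dpc$ both reverse order, the left-hand side is $f_i(U,c)$ for a monotone term $f_i$. This proves (C4).
\end{proof}

\section{Covers, incompleteness and undecidability}\label{sec:main}

Let $\CR$ again be any of $\CIRL$, $\FLew$, $\DHA$, $\Hp$ and $\RDP$. By Propositions~\ref{rl-code} and~\ref{dh-code}, the Coding Lemma applies to every identity that fails in $\CR$. Together with Lemma~\ref{core}, it gives the following theorem.

\begin{theorem}\label{join}
The variety $\CR$ is the join of its almost minimal subvarieties. More precisely, every identity that fails in $\CR$ fails
\begin{enumerate}
\item in a finite, simple, large algebra that has no large proper subalgebra and generates an almost minimal variety, and
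\item in $\cont$ almost minimal varieties $\CU$ such that $\CV\vee\CU$ and $\CV$ have the same complete members whenever $\CR_0\subseteq\CV\subseteq\CR$.
\end{enumerate}
\end{theorem}

The varieties in (2) have no complete members outside $\CR_0$. So none is generated by a finite algebra, and their logics are pretabular. Thus $\CR$ is the join of each of two disjoint families of almost minimal varieties. A splitting algebra belongs to a member of each family, and hence to $\CR_0$. This explains why the lists in~\cite{KO1,Wol,DKT} are so short. Note also that cores are one-generated, so every identity failing in $\CR$ has a one-variable substitution instance that fails.

\subsection{Blok's dichotomy}

\begin{theorem}\label{covers}
Every proper subvariety $\CV$ of $\CR$ containing $\CR_0$ has $\cont$ covers, in the lattice of subvarieties of $\CR$, that have the same complete members as $\CV$.
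\end{theorem}

\begin{proof}
Apply Theorem~\ref{join}(2) to an identity of $\CV$ that fails in $\CR$. For each resulting $\CU$ we have $\CV\cap\CU=\CR_0$, so $\CV\vee\CU$ covers $\CV$ by distributivity. If $\CU'\neq\CU$ is another of these varieties, then $\CU\cap(\CV\vee\CU')=\CR_0$. Hence the covers are distinct.
\end{proof}

Call a subvariety \emph{exceptional} if it is $\CR$ itself, or the trivial variety when $\CR\ne\CIRL$, or $\Var(\m2)$ in the Heyting case. By~\cite{KO1,Wol,DKT}, these are exactly the varieties whose logics are joins of splitting logics, the empty join included.

Let $\mathcal K$ be any class of complete algebras that contains the finite members of $\CR$. The \emph{$\mathcal K$-degree} of $\CV$ is the number of subvarieties $\CV'$ of $\CR$ with $\CV'\cap\mathcal K=\CV\cap\mathcal K$. Special cases are the degree of the finite model property and, in the Heyting case, the degree of Kripke incompleteness.

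\begin{theorem}\label{blok}
The $\mathcal K$-degree of a subvariety of $\CR$ is $1$ if the subvariety is exceptional, and $\cont$ otherwise.
\end{theorem}

\begin{proof}
By (F1) and (F3), an exceptional variety is determined by its finite members. There are at most $\cont$ subvarieties, so Theorem~\ref{covers} deals with the proper subvarieties containing $\CR_0$. By (F3), only the subvarieties of $\CIRL$ omitting $\m2$ remain. These have no non-trivial complete members, as the bounds of such an algebra would form a copy of $\m2$. So it suffices to find $\cont$ of them.

For a non-trivial variety $\mathcal L$ of lattices, let $\CV_{\mathcal L}$ consist of the members of $\CIRL$ that satisfy $(x^2\to x^3)^2\le x$ and have lattice reduct in $\mathcal L$. Clearly $\m2\notin\CV_{\mathcal L}$. Let $\m L\in\mathcal L$ be bounded, with top $q$. Add a new top $1$, and a chain $q^2>q^3>\cdots$ below $L$. The resulting lattice embeds into the product of $\m L$ and a chain, so it lies in $\mathcal L$. Give the elements of $L$ degree $1$ and $q^i$ degree $i$. Let $1$ be the unit, and put $xy=q^{\deg x+\deg y}$ for $x,y\ne1$. This operation is residuated, with $x\to y=q^{\max(1,\deg y-\deg x)}$ whenever $x\ne1$ and $x\not\le y$. For $x\ne1$ we have $(x^2\to x^3)^2=q^{2\deg x}\le x$, so the algebra lies in $\CV_{\mathcal L}$. Finitely generated lattices are bounded, so $\CV_{\mathcal L}$ and $\mathcal L$ satisfy the same lattice identities. Since there are $\cont$ varieties of lattices (Baker~\cite{Bak}), we are done.
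\end{proof}

\subsection{Decision problems}

\begin{theorem}\label{undec}
\leavevmode
\begin{enumerate}
\item Let $\CV$ be a finitely based subvariety of $\CR$; if $\CR=\CIRL$, assume that $\m2\in\CV$. The set of terms $\chi$ with $\Mod(\chi)=\CV$ is decidable if and only if $\CV$ is exceptional.
\item Each of the following properties of $\Mod(\chi)$ is undecidable: being generated by a finite algebra; being locally finite; being generated by its complete members; having finitely many subvarieties; having a lattice of subvarieties that forms a Heyting algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F1), the equational theory of $\CR$ is decidable. By (F3), the other exceptional varieties are recognised by evaluating $\chi$ in $\m2$ and, in the Heyting case, in $\m3$.

If $\CV=\Mod(\varphi)$ is as in (1) and not exceptional, then $\CR_0\subseteq\CV\ne\CR$. Apply the Coding Lemma with $\varepsilon=\varphi$. Given words $v$ and $w$, compute $\chi$ with $\Mod(\chi)=\CV\vee\CW_{v,w}$. Then $\Mod(\chi)=\CV$ if and only if $v=w$ in $\Gamma$. This proves (1).

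For (2), use the same reduction with $\CV=\CR_0$. This variety is finitely based, by Lemma~\ref{basis} applied to the sentence saying that there are at most $m$ elements. If $v=w$ in $\Gamma$, then $\Mod(\chi)=\CR_0$ has all five properties. Otherwise $\Mod(\chi)$ properly contains $\CR_0$ and has the same complete members, so it lacks the first three. It also has $\cont$ almost minimal subvarieties, so it lacks the fourth. These subvarieties are completely join-irreducible. If the lattice of subvarieties formed a Heyting algebra, they would be completely join-prime, and so would give $\cont$ splitting pairs. But there are only countably many such pairs, since the second member of each is defined by a single identity (see~\cite[Section~3]{DKT}).
\end{proof}

Davey, Kowalski and Taylor~\cite[Section~3]{DKT} leave open the problem of characterising the varieties with the last property. By (2), no characterisation can be effective.

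\begin{corollary}
It is undecidable whether a formula axiomatises classical logic over $\mathbf{FL_{ew}}$. It is also undecidable whether a finitely axiomatised extension of $\mathbf{FL_e}$ is consistent.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{undec}(1) for $\Var(\m2)\subseteq\FLew$. For the second, recall that $\mathsf{FL_e}$-algebras are commutative residuated lattices with an arbitrary additional constant, which we denote by $u$. Take $\CR=\CIRL$ and $\chi$ as in the proof of Theorem~\ref{undec}(2), and let $n$ be the number used in the proof of the Coding Lemma. Consider the variety of $\mathsf{FL_e}$-algebras defined by
\[
x\le1,\qquad\chi\approx1,\qquad\delta^nu\le x,\qquad\delta^n(u\to u^2)\le x.
\]
In a non-trivial member, $u\ne u^2$. All members of $\CR_0$ are idempotent, so the variety is trivial if $v=w$ in $\Gamma$. Otherwise it contains an infinite $n$-simple core, with $u$ interpreted as any element other than the bounds.
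\end{proof}

\subsection{Some questions}

Our methods leave the subvarieties of $\CIRL$ that omit $\m2$ only partly understood: we have determined their degrees, but not their covers or their axiomatisation problems. Lemma~\ref{root} relies on commutativity, and twisted products do not preserve prelinearity. We do not know whether the analogues of Theorem~\ref{join} hold for integral residuated lattices or for MTL-algebras.

\end{document}
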